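\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\Q}{\mathbf{Q}}

\begin{document}
\begin{frontmatter}
\title{Saddle Points and Partition Function of $N=2$ Gauge Theories on Arbitrarily Squashed $S^4$ and on Four-Manifolds with $U(1)$ Isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N=2$ gauge theories on closed four-manifolds $X$ where the supercharge squares to a Killing vector with isolated zeros. We call a background positive if at each zero the chirality of the Killing spinor matches the sign of $\epsilon_1\epsilon_2$. The ellipsoids and the $SU(2)\times U(1)$ squashed spheres are positive. We prove that on a positive background every finite action solution of the vector multiplet localization equations is a flat connection with a covariantly constant Coulomb parameter, however large the squashing and the supergravity fields. Earlier computations assumed this away from the round sphere. For every $X$ with finite fundamental group, localization then gives $Z=|H_1(X,\mathbb Z)|^{\rk G}Z_b$ if $b_2(X)=0$ and $Z=0$ otherwise, where $Z_b$ is the ellipsoid partition function. In particular, on $S^4$ the result is $Z_b$ even when the only isometry is a knotted circle action.
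\end{abstract}
\end{frontmatter}

\section{Introduction}
Localization reduces supersymmetric path integrals to finite dimensional ones. For $N=2$ gauge theories it gave the instanton partition function on $\mathbb R^4$ \cite{Nekrasov} and the partition function on the round $S^4$ \cite{Pestun}. Coupling to background supergravity \cite{FS,KZ} extended the second result to ellipsoids \cite{HH}, to squashed spheres with $SU(2)\times U(1)$ isometry \cite{CGGMN}, and to generic $T^2$-invariant metrics on $S^4$ \cite{Pestun14}. The answer $Z_b$ depends on the geometry only through the rotation parameters $\epsilon_1,\epsilon_2$ at the poles, with $b^2=\epsilon_1/\epsilon_2$. The family of \cite{CGGMN} has $b=1$ for all squashing functions.

Later, a supersymmetric theory was constructed on any four-manifold with a Killing vector with isolated zeros, with a free choice of instantons or anti-instantons at each zero \cite{FQWZ,FQWZ2,FGPPR}. In \cite{FQWZ} many deformations of the background were shown to be $\Q$-exact, and the partition function on toric manifolds was conjectured to be a sum over fluxes of products of Nekrasov functions. The index governing the one-loop determinant was computed for simply connected toric manifolds in \cite{MR}, and flux sectors were studied by reduction from five dimensions in \cite{LMR}.

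These computations need the localization locus. On the round sphere it is known to be the Coulomb branch \cite{Pestun}. For the ellipsoid the same statement is argued for in \cite{HH} but left as a belief. In \cite{CGGMN} it is taken from a neighborhood of the round sphere and assumed for general squashing. The authors of \cite{FQWZ2} derive a Bogomolny-type bound for backgrounds that descend from five dimensions, and note that they do not prove that the fields vanish away from the fixed points. To our knowledge no proof for arbitrary squashing has been given.

In this paper we determine the locus for every \emph{positive} background, as defined in \eqref{positive}. All the four-spheres mentioned above are positive, and every four-manifold with a Killing vector with isolated zeros carries such a background. We prove that the finite action saddle points are flat connections with a covariantly constant Coulomb parameter. No smallness is assumed and no symmetry beyond the Killing vector itself. We then compute the partition function, equation \eqref{main}. It covers all the earlier spheres, as well as knotted circle actions on $S^4$ and manifolds of other topology. For positive backgrounds the flux sum conjectured in \cite{FQWZ} is absent.

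The use of the Bianchi identity to get a second order equation for the scalar field is taken from \cite{Pestun,HH,CGGMN}. The new step is to write that equation as a conservation law and to estimate $|\phi_2|$ rather than $|\phi_2|^2$. We do this with Kato's inequality \cite{Kato}, a familiar tool for monopoles \cite{JT}. The supergravity fields then drop out, and only one sign at each fixed point remains. The statement about saddle points is a mathematical theorem. The passage from it to the partition function uses the standard rules of localization of \cite{Pestun,HH}, which we state where they enter.

Section \ref{rigid} fixes the Killing spinor equations, and section \ref{geometry} derives their consequences and gives examples. Section \ref{multiplets} recalls the multiplets. The saddle points and the classical action are found in section \ref{localization}, and the one-loop determinants in section \ref{oneloop}. Section \ref{instantons} adds point-like instantons and assembles the result, and section \ref{conclusions} concludes.

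\section{Rigid Supersymmetric Theories on Curved Spaces}\label{rigid}
Let $X$ be a closed, connected, oriented Riemannian four-manifold. When hypermultiplets are present we take it to be spin. We use the conventions of \cite{HH}. The background consists of an $SU(2)_R$ connection, tensors $T_{mn},\bar T_{mn}$ and a scalar $M$, all smooth and real.

The matrices $\sigma^k=-i\tau^k$ ($k=1,2,3$) and $\sigma^4=1$ are the unit quaternions, and $\bar\sigma^m=(\sigma^m)^*$ are their conjugates. One has $\sigma^m\bar\sigma^n=\delta^{mn}+\sigma^{mn}$ and $\bar\sigma^m\sigma^n=\delta^{mn}+\bar\sigma^{mn}$, where for cyclic $(jkl)$
\begin{equation}\label{sigmas}
\sigma^{jk}=\bar\sigma^{jk}=-\sigma^l,\qquad \sigma^{l4}=-\bar\sigma^{l4}=\sigma^l .
\end{equation}
Thus $\sigma^{mn}$ is anti-self-dual and $\bar\sigma^{mn}$ is self-dual. We write $\re$ for the scalar part of a quaternion, and call a quaternion pure if this part vanishes. The quaternions $\sT=T^{mn}\sigma_{mn}$ and $\bar\sT=\bar T^{mn}\bar\sigma_{mn}$ are pure, with $|\sT|^2=4T_{mn}T^{mn}$ and likewise for $\bar\sT$.

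The reality condition of \cite{HH} says that the $2\times2$ matrices $\xi_{\alpha A}$ and $\bar\xi^{\dot\alpha}_A$ are quaternions. We write them as $\xi/\sqrt2$ and $\bar\xi/\sqrt2$, with $SU(2)_R$ acting from the right. The main Killing spinor equations are
\begin{equation}\label{kse}
D_m\xi=-\sT\sigma_m\bar\xi+\sigma_m\bar\eta,\qquad
D_m\bar\xi=-\bar\sT\bar\sigma_m\xi+\bar\sigma_m\eta .
\end{equation}
Since $\bar\sigma^m\sT\sigma_m=0=\sigma^m\bar\sT\bar\sigma_m$, they imply $\bar\sigma^mD_m\xi=4\bar\eta$ and $\sigma^mD_m\bar\xi=4\eta$. The auxiliary equations then read
\begin{equation}\label{aux}
4\sigma^mD_m\bar\eta+4(D_m\sT)\sigma^m\bar\xi=M\xi,\qquad
4\bar\sigma^mD_m\eta+4(D_m\bar\sT)\bar\sigma^m\xi=M\bar\xi .
\end{equation}
We will use the bilinears
\begin{equation}\label{bilinears}
\begin{gathered}
\nu=|\xi|^2,\qquad \bar\nu=|\bar\xi|^2,\qquad N=\bar\nu+\nu,\qquad c=\bar\nu-\nu,\\
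v_m=2\bar\xi^A\bar\sigma_m\xi_A=-2\re(\bar\xi^*\bar\sigma_m\xi).
\end{gathered}
\end{equation}
The last definition is equivalent to $v_m\sigma^m=-2\xi\bar\xi^*$, so $|v|^2=4\nu\bar\nu$. The one-form dual to $v$ is denoted by the same letter.

We assume throughout that $N>0$ everywhere, that $v$ has a finite and non-empty set of zeros, and that
\begin{equation}\label{nodil}
\re(\xi^*\eta)=\re(\bar\xi^*\bar\eta)=0 .
\end{equation}
Condition \eqref{nodil}, also imposed in \cite{HH,CGGMN}, removes dilatations and $U(1)_R$ rotations from $\Q^2$. The complement of the zeros of $v$ is called $X^\circ$.

\section{Supersymmetry on the Squashed $S^4$ and Other Four-Manifolds}\label{geometry}
\subsection{Consequences of the Killing Spinor Equation}
We will not need to solve for the background fields. On $X^\circ$ both spinors are invertible, and by \eqref{nodil} we may write $\eta=\sS\xi$ and $\bar\eta=\bar\sS\bar\xi$ with $\sS,\bar\sS$ pure. Differentiating $v_m$ with \eqref{kse} gives
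\begin{equation}\label{dv}
\nabla_nv_m=2\re\big(\sP\sigma_{nm}+\bar\sP\bar\sigma_{nm}\big),\qquad
\sP=\nu\sS+\bar\nu\sT,\quad \bar\sP=\bar\nu\bar\sS+\nu\bar\sT ,
\end{equation}
so $v$ is a Killing vector. Call an oriented frame \emph{adapted} if $e^4=v/|v|$. In such a frame $\bar\xi=-|v|\xi/2\nu$, and \eqref{kse} and \eqref{dv} give
\begin{equation}\label{dnu}
\begin{gathered}
\partial_4\nu=\partial_4\bar\nu=0,\qquad
\partial_l\nu=|v|(\bar\sS-\sT)_l,\qquad
\partial_l\bar\nu=|v|(\bar\sT-\sS)_l,\\
(dv)_{jk}=4(\sP+\bar\sP)_l .
\end{gathered}
\end{equation}

Define a real two-form $B$ on $X^\circ$ by
\begin{equation}\label{B}
\tfrac12\sigma^{mn}B_{mn}=2(\sT-\sS),\qquad
\tfrac12\bar\sigma^{mn}B_{mn}=2(\bar\sS-\bar\sT).
\end{equation}
By \eqref{sigmas} we have $B_{l4}=(\sT-\sS+\bar\sT-\bar\sS)_l$ in an adapted frame. Hence \eqref{dnu} implies
\begin{equation}\label{iB}
\iota_vB=-dc .
\end{equation}

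We also introduce the one-form $\kappa=v/|v|^2$, which obeys $\iota_v\kappa=1$ and $\iota_vd\kappa=0$. Every four-form $\omega$ on $X^\circ$ equals $\kappa\wedge\iota_v\omega$. In particular $d\kappa\wedge d\kappa=0$.

\subsection{Behavior at the Fixed Points}\label{fixed}
In oriented normal coordinates around a zero $p$ the Killing vector is linear,
\begin{equation}
v=\epsilon_1^p(x^1\partial_2-x^2\partial_1)+\epsilon_2^p(x^3\partial_4-x^4\partial_3),\qquad \epsilon_1^p\epsilon_2^p\neq0 .
\end{equation}
Exactly one of $\xi,\bar\xi$ vanishes at $p$, so $c(p)=\pm N(p)$. We call the background \emph{positive} if
\begin{equation}\label{positive}
c(p)\,\epsilon_1^p\epsilon_2^p>0\qquad\text{at every zero $p$ of $v$}.
\end{equation}
Equivalently, $c\,dv\wedge dv$ is a positive four-form at each zero.

Let $(r,\vartheta)$ be geodesic polar coordinates around $p$. Let $\Sigma_r(p)$ be the sphere of radius $r$, oriented as the boundary of the ball, and let $d\vartheta$ be the measure on the unit $S^3$. Then $|v|^2=r^2U_p(r,\vartheta)$, with $U_p$ smooth and positive up to $r=0$. In flat space $v\wedge dv=2\epsilon_1\epsilon_2\,\iota_{r\partial_r}d^4x$. Since $\kappa\wedge d\kappa=v\wedge dv/|v|^4$, we get
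\begin{equation}\label{kdk}
\kappa\wedge d\kappa\big|_{\Sigma_r(p)}=\Big(\frac{2\epsilon_1^p\epsilon_2^p}{U_p(0,\vartheta)^2}+O(r)\Big)d\vartheta,
\qquad
\lim_{r\to0}\oint_{\Sigma_r(p)}\kappa\wedge d\kappa=\frac{4\pi^2}{\epsilon_1^p\epsilon_2^p}.
\end{equation}
The spinor that vanishes at $p$ has norm of order $r$, while $\eta$ and $\bar\eta$ are bounded. Therefore
\begin{equation}\label{Bbound}
|B|=O(1/r).
\end{equation}

Each zero has index $+1$, so the number of zeros is the Euler number $\chi$ of $X$. Bott's residue formula \cite{Bott} gives
\begin{equation}\label{bott}
\sum_p\frac1{\epsilon_1^p\epsilon_2^p}=0,\qquad
\sum_p\frac{(\epsilon_1^p)^2+(\epsilon_2^p)^2}{\epsilon_1^p\epsilon_2^p}=3\operatorname{sign}(X).
\end{equation}
Suppose that $b_1(X)=b_2(X)=0$. Then there are two zeros. By \eqref{bott} they carry the same unordered pair $\{|\epsilon_1|,|\epsilon_2|\}$ and opposite signs of $\epsilon_1\epsilon_2$. On a positive background they also have opposite signs of $c$. We then set $b^2=|\epsilon_1/\epsilon_2|$.

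\subsection{Positive Backgrounds}\label{examples}
On the ellipsoid of \cite{HH} one has $c=\cos\rho$ and $\epsilon_1\epsilon_2=\pm1/\ell\tilde\ell$ at $\rho=0,\pi$. It is positive for every smooth choice of the free functions in the background fields. The same holds for the $T^2$-invariant spheres of \cite{Pestun14}.

The squashed spheres of \cite{CGGMN} have the frame
\begin{equation}\label{frame}
e^4=dr,\qquad e^3=-\tfrac12h(r)(d\psi+\cos\theta\,d\varphi),\qquad
e^1\wedge e^2=\tfrac14f(r)^2\sin\theta\,d\theta\wedge d\varphi ,
\end{equation}
with $0\le r\le\pi$. Here $v$ is a constant multiple of $he^3$, and
\begin{equation}
d(he^3)=\frac{2h^2}{f^2}\,e^1\wedge e^2-2h'\,e^3\wedge e^4 .
\end{equation}
So $\epsilon_1\epsilon_2$ has the sign of $-h'$ at a pole. In the solutions of \cite{CGGMN}, $\bar\xi$ vanishes at the pole where $h'=1$ and $\xi$ vanishes at the pole where $h'=-1$. They are all positive, with $b=1$.

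More generally, \cite{FQWZ} constructs a smooth background, covariantly in $g,v,\nu,\bar\nu$, from any metric, any Killing vector with isolated zeros and any choice of the signs of $c(p)$. Exactly one choice of signs is positive. Two families are of particular interest.

First, take any knot $K\subset S^3$ and coprime integers $k,l\ge2$. There is a circle action on $S^4$ with two fixed points of weights $(k,l)$ whose non-free orbits project to $K$ in the orbit space $S^3$ \cite{Fintushel,Pao}. If $K$ is non-trivial, the action is not conjugate to a linear one. An invariant metric therefore cannot be deformed to an ellipsoid while keeping $v$ fixed.

Second, let $Y$ be a closed oriented three-manifold. Remove two points, and take a circle bundle of degree $+1$ and $-1$ on small spheres around them. Adding two fixed points gives a smooth closed four-manifold $X_Y$ with $\chi=2$ and $\pi_1(X_Y)=\pi_1(Y)$.

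\section{Multiplets}\label{multiplets}
\subsection{Vector Multiplet}
The gauge group $G$ is compact and connected. Lie algebra elements are hermitian matrices, with norm $|\phi|^2=\Tr\phi^2$. The gaugino variations are \cite{HH}
\begin{align}\label{Qlambda}
\begin{split}
\Q\lambda_A={}&\tfrac12\sigma^{mn}\xi_A(F_{mn}+8\bar\phi T_{mn})+2\sigma^m\bar\xi_AD_m\phi+\sigma^mD_m\bar\xi_A\,\phi\\
&+2i\xi_A[\phi,\bar\phi]+D_{AB}\xi^B,\\
\Q\bar\lambda_A={}&\tfrac12\bar\sigma^{mn}\bar\xi_A(F_{mn}+8\phi\bar T_{mn})+2\bar\sigma^m\xi_AD_m\bar\phi+\bar\sigma^mD_m\xi_A\,\bar\phi\\
&-2i\bar\xi_A[\phi,\bar\phi]+D_{AB}\bar\xi^B .
\end{split}
\end{align}
The action is $S_{YM}=g_{YM}^{-2}\int\!\sqrt g\,L_{YM}+\frac{i\theta}{8\pi^2}\int\Tr F\wedge F$. The bosonic part of the Lagrangian is
\begin{align}\label{LYM}
\begin{split}
L_{YM}=\Tr\Big[&\tfrac12F_{mn}F^{mn}+16F_{mn}(\bar\phi T^{mn}+\phi\bar T^{mn})+16\bar\phi^2|\sT|^2+16\phi^2|\bar\sT|^2\\
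&-4D_m\bar\phi D^m\phi+2M\bar\phi\phi+4[\phi,\bar\phi]^2-\tfrac12D^{AB}D_{AB}\Big].
\end{split}
\end{align}
We use the contour of \cite{Pestun,HH,CGGMN},
\begin{equation}\label{contour}
\phi=\tfrac12(\phi_2-i\phi_1),\qquad \bar\phi=-\tfrac12(\phi_2+i\phi_1),\qquad (D_{AB})^\dagger=-D^{AB},
\end{equation}
with $A_m,\phi_1,\phi_2$ hermitian. On it $D_{AB}$ acts on the Killing spinors as right multiplication by $i\sd$, where $\sd$ is a pure quaternion with hermitian components. Then $-\tfrac12\Tr D^{AB}D_{AB}=\Tr|\sd|^2$.

\subsection{Hypermultiplet}
The hypermultiplets transform in $R\oplus\bar R$. They contain scalars $q_A$, fermions $\psi,\bar\psi$ and auxiliary fields $F_A$, with the off-shell transformations of \cite{HH}. A real mass $\mu$ is the Coulomb parameter of a background vector multiplet. We write a single $\mu$ for brevity and take it non-zero. The massless theory is obtained as the limit $\mu\to0$, in which our formulas are regular.

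\subsection{Closure of the Supercharge Algebra}
Under \eqref{nodil}, $\Q^2$ is the sum of the covariant Lie derivative along $v$, an $SU(2)$ R-symmetry rotation, and a gauge transformation with parameter $\Phi=N\phi_1+ic\,\phi_2$ \cite{HH}. On the hypermultiplet scalars,
\begin{equation}\label{Q2q}
\Q^2q=\mathbf Lq+i(\Phi+\mu)q,\qquad \mathbf Lq_A=iv^mD_mq_A+\Theta_{AB}q^B .
\end{equation}
The operator $\mathbf L$ is $i$ times the generator of a unitary flow, so it is symmetric in $L^2$.

\section{Localization}\label{localization}
\subsection{$S_{YM}$ Saddle Points}\label{saddles}
We deform the action by $\Q\Tr[(\Q\lambda)^\dagger\lambda+(\Q\bar\lambda)^\dagger\bar\lambda]$. The saddle points are the solutions of $\Q\lambda=\Q\bar\lambda=0$ on the contour \eqref{contour}. We will prove the following.

\medskip
\noindent\emph{Let the background be positive. Consider a solution of $\Q\lambda=\Q\bar\lambda=0$ on the contour \eqref{contour}, on any $G$-bundle over $X^\circ$, which is smooth on $X^\circ$ and has $\int|F|^2<\infty$. Then}
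\begin{equation}\label{locus}
F=0,\qquad \phi_2=0,\qquad \phi_1=a_0/N,\qquad D_ma_0=0,
\end{equation}
\emph{and $D_{AB}$ is determined by $a_0$. Conversely, every flat connection with a covariantly constant $a_0$ gives a solution.}
\medskip

This includes all smooth solutions on $X$, in all topological sectors.

\paragraph{First order equations}
Expand \eqref{Qlambda} in the unit quaternions. The terms containing $\phi_1$ or $D_{AB}$ have anti-hermitian components, including $2i[\phi,\bar\phi]=-[\phi_1,\phi_2]$. The other terms have hermitian components, and must vanish separately:
\begin{align}\label{herm}
\begin{split}
\tfrac12\sigma^{mn}F_{mn}\,\xi+\sigma^m\bar\xi\,D_m\phi_2+2(\eta-\sT\xi)\phi_2&=0,\\
\tfrac12\bar\sigma^{mn}F_{mn}\,\bar\xi-\bar\sigma^m\xi\,D_m\phi_2-2(\bar\eta-\bar\sT\bar\xi)\phi_2&=0 .
\end{split}
\end{align}
Multiply these from the right by $\xi^{-1}$ and $\bar\xi^{-1}$ respectively, and use $\bar\xi\xi^{-1}=-v_n\bar\sigma^n/2\nu$ and $\xi\bar\xi^{-1}=-v_n\sigma^n/2\bar\nu$. The scalar parts give $\iota_vD\phi_2=0$. The pure parts give
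\begin{equation}
F^-=\frac{(D\phi_2\wedge v)^-}{2\nu}+\phi_2B^-,\qquad
F^+=-\frac{(D\phi_2\wedge v)^+}{2\bar\nu}+\phi_2B^+ .
\end{equation}
Thus on $X^\circ$ the equations \eqref{herm} are equivalent to
\begin{equation}\label{bps}
F=c\,D\phi_2\wedge\kappa-N*(D\phi_2\wedge\kappa)+\phi_2B,\qquad \iota_vD\phi_2=0 .
\end{equation}
Contracting with $v$ and using \eqref{iB}, we also get
\begin{equation}\label{moment}
\iota_vF=-D(c\phi_2).
\end{equation}

\paragraph{A conservation law}
Consider the adjoint valued three-form
\begin{equation}\label{Idef}
I=c\phi_2\,\kappa\wedge d\kappa-\kappa\wedge F .
\end{equation}
The Bianchi identity and \eqref{moment} give
\begin{equation}
D(\kappa\wedge F)=d\kappa\wedge F=\kappa\wedge d\kappa\wedge\iota_vF=D(c\phi_2)\wedge\kappa\wedge d\kappa ,
\end{equation}
so $DI=0$. For a one-form $\alpha$ with $\iota_v\alpha=0$ one has $\kappa\wedge*(\alpha\wedge\kappa)=*\alpha/|v|^2$. Inserting \eqref{bps} in \eqref{Idef} therefore gives
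\begin{equation}\label{cons}
DI=0,\qquad I=\frac N{|v|^2}*D\phi_2+\phi_2\Lambda,\qquad \Lambda=\kappa\wedge(c\,d\kappa-B).
\end{equation}
For a given connection this is a linear elliptic equation for $\phi_2$. On the round unit sphere $\Lambda=c\,\kappa\wedge d\kappa$, and it reduces to $(D^mD_m-2)\phi_2=0$. In general its potential term has no evident sign.

\paragraph{Kato's inequality}
For $\delta>0$ set
\begin{equation}
u_\delta=\sqrt{|\phi_2|^2+\delta^2},\qquad \hat\phi=\phi_2/u_\delta,\qquad w_\delta=\Tr(\hat\phi\phi_2)=u_\delta-\delta^2/u_\delta .
\end{equation}
Then $|\hat\phi|<1$ and $0\le u_\delta-w_\delta\le\delta$, and $u_\delta\to|\phi_2|$ uniformly as $\delta\to0$. The gauge invariant three-form
\begin{equation}
J_\delta=\Tr(\hat\phi I)=\frac N{|v|^2}*du_\delta+w_\delta\Lambda
\end{equation}
satisfies, by \eqref{cons},
\begin{equation}\label{kato}
dJ_\delta=\Tr(D\hat\phi\wedge I)=\frac N{|v|^2}\,\frac{|D\phi_2|^2-|\Tr(\hat\phi D\phi_2)|^2}{u_\delta}\,\vol+\alpha_\delta\wedge\Lambda ,
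\end{equation}
where $\alpha_\delta=\Tr(\phi_2D\hat\phi)=\delta^2u_\delta^{-3}\Tr(\phi_2D\phi_2)$.

The first term in \eqref{kato} is non-negative. The background fields $T,\bar T$ and the R-symmetry connection enter only through the second term. We have $|\alpha_\delta|\le|D\phi_2|$, and $\alpha_\delta\to0$ at every point as $\delta\to0$, whether or not $\phi_2$ vanishes there.

Let $X_r$ be $X$ with the open balls of radius $r$ around all the zeros removed. Stokes' theorem gives
\begin{equation}\label{stokes}
\sum_p\oint_{\Sigma_r(p)}J_\delta=-\int_{X_r}dJ_\delta\le e_\delta(r),\qquad e_\delta(r)=\int_{X_r}|\alpha_\delta\wedge\Lambda| .
\end{equation}
The function $e_\delta(r)$ is non-increasing in $r$. For fixed $r>0$ it tends to zero with $\delta$, by dominated convergence on the compact set $X_r$.

\paragraph{Monotonicity}
In polar coordinates around $p$,
\begin{equation}
\oint_{\Sigma_r(p)}J_\delta=\int_{S^3}\big(rW_p\,\partial_ru_\delta+\Lambda_p\,w_\delta\big)\,d\vartheta .
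\end{equation}
Here $W_p$ is $N/U_p$ times the ratio of the area element of $\Sigma_r(p)$ to $r^3d\vartheta$. It is smooth and positive up to $r=0$. The function $\Lambda_p$ is defined by $\Lambda|_{\Sigma_r(p)}=\Lambda_p\,d\vartheta$. By \eqref{Bbound} we have $|\kappa\wedge B|=O(r^{-2})$, which contributes $O(r)$ to $\Lambda_p$. With \eqref{kdk} this gives
\begin{equation}
\Lambda_p=\frac{2c(p)\,\epsilon_1^p\epsilon_2^p}{U_p(0,\vartheta)^2}+O(r).
\end{equation}
We now use positivity. By \eqref{positive} there are $r_0>0$ and $y>0$ such that
\begin{equation}
\Lambda_p-r\partial_rW_p\ge yW_p\qquad\text{for all $p$ and $0<r\le r_0$}.
\end{equation}
Define $\mathcal U_\delta(r)=\sum_p\int W_pu_\delta\,d\vartheta$, and let $\mathcal U$ be its limit as $\delta\to0$. Then \eqref{stokes} implies
\begin{equation}
r\,\mathcal U_\delta'+y\,\mathcal U_\delta\le e_\delta(r)+C\delta ,
\end{equation}
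with $C$ independent of $r$ and $\delta$. Multiply by $r^{y-1}$, integrate, and let $\delta\to0$. The result is
\begin{equation}\label{mono}
0\le r_2^y\,\mathcal U(r_2)\le r_1^y\,\mathcal U(r_1)\qquad\text{for }0<r_1<r_2\le r_0 .
\end{equation}

\paragraph{Vanishing}
Shrinking $r_0$, we may assume that $|c|$ is bounded away from zero on the balls. By \eqref{moment}, $\big|\partial_r|c\phi_2|\big|\le C'r|F|$ almost everywhere. Integrating over $r$ and $\vartheta$ and using the Cauchy--Schwarz inequality,
\begin{equation}
\mathcal U(r_1)\le C''\Big(1+\|F\|_{L^2}\sqrt{\log(r_0/r_1)}\Big).
\end{equation}
So the right side of \eqref{mono} tends to zero with $r_1$, and $\phi_2$ vanishes on the punctured balls of radius $r_0$.

On the connected manifold $X^\circ$, equation \eqref{cons} has the form $D^mD_m\phi_2=$ (lower order terms linear in $\phi_2$), with smooth coefficients. By Aronszajn's theorem \cite{Aronszajn}, a solution of such an equation that vanishes on an open set vanishes identically. Hence $\phi_2=0$, and \eqref{bps} gives $F=0$. The flat connection extends over the zeros of $v$ because $S^3$ is simply connected.

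The anti-hermitian parts of \eqref{Qlambda} now read, in an adapted frame,
\begin{align}\label{anti}
\begin{split}
\xi\sd\xi^{-1}&=-\frac{|v|}{2\nu}\,\sigma^mD_m\phi_1+2(\sS+\sT)\phi_1,\\
\bar\xi\sd\bar\xi^{-1}&=-\frac{|v|}{2\bar\nu}\,\bar\sigma^mD_m\phi_1+2(\bar\sS+\bar\sT)\phi_1 .
\end{split}
\end{align}
The two left sides are equal and pure. By \eqref{dnu}, the right sides are equal and pure exactly when $D_m(N\phi_1)=0$. In that case \eqref{anti} determines $\sd$, which is smooth on $X$ because $\xi$ and $\bar\xi$ never vanish together. This proves \eqref{locus} and its converse.

The argument also applies to the equations linearized around \eqref{locus}. The fluctuations $D\delta A$ and $\delta\phi_2$ obey \eqref{bps} and the Bianchi identity, and nothing else was used. Thus $\delta\phi_2=0$ and $D\delta A=0$. Apart from variations of $a_0$, the bosonic zero modes around a flat connection $\gamma$ therefore lie in $H^1(X,\ad\gamma)$.

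\subsection{Necessity of the Hypotheses}
Neither positivity nor finite action can be dropped. Take the sphere \eqref{frame} with $h>0$, $v=he^3$ and any $SU(2)\times U(1)$ invariant background. Look for a solution along one Cartan generator, with $\phi_1=D_{AB}=0$, $\phi_2=\phi_2(r)$ and $A=c\phi_2\kappa$. Then \eqref{moment} holds and \eqref{Idef} vanishes. So \eqref{bps} is equivalent to the vanishing of the expression for $I$ in \eqref{cons}, which is
\begin{equation}\label{ode}
\frac{\phi_2'}{\phi_2}=\frac hN\Big(\frac{2c}{f^2}-B_{12}\Big).
\end{equation}
Near a pole $B_{12}$ is a smooth even function of the distance. Indeed, this holds for $B_{34}=-c'/h$, and one of $B^\pm$ is a smooth invariant form there.

For the positive choice $c(0)<0<c(\pi)$ of \cite{CGGMN}, the solution of \eqref{ode} grows like $r^{-2}$ and $(\pi-r)^{-2}$, and has infinite action. For the opposite choice $c(\pi)<0<c(0)$, it is $r^2$ or $(\pi-r)^2$ times a smooth even function. In that case $A$ and $\phi_2$ are smooth on $S^4$, and there is a whole line of saddle points outside the Coulomb branch.

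\subsection{The Classical Action}
The classical theory is covariant under $g\to e^{2\Omega}g$, $(\xi,\bar\xi)\to e^{\Omega/2}(\xi,\bar\xi)$ \cite{Pestun14}. This preserves the vector field $v$ and the signs of $c(p)$. From now on we choose the frame $N=1$, as in \cite{HH}. If the beta function is non-zero, the running coupling is defined in this frame.

It is known that the classical action reduces to fixed point terms \cite{FQWZ}. We derive this in our conventions, since it fixes the sign and the normalization. For $N=1$, \eqref{dnu} gives
\begin{equation}
\sT-\bar\sS=\bar\sT-\sS\equiv\sY,\qquad \partial_lc=2|v|\sY_l,\qquad \sP-\bar\sP=c\sY,\qquad |v|^2=1-c^2 .
\end{equation}
By \eqref{LYM} and \eqref{anti}, on the locus we have $L_{YM}=\mathcal L\Tr a_0^2$, where $\Tr a_0^2$ is constant and
\begin{equation}
\mathcal L=4|\sS+\sT|^2-4|\sT|^2-4|\bar\sT|^2-\tfrac12M .
\end{equation}
Let $\simeq$ denote equality up to the divergence of a smooth vector field on $X$. Contract the equations \eqref{aux} with $\xi$ and $\bar\xi$, integrate by parts, and use \eqref{kse}. This gives
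\begin{align}
\begin{split}
M\nu&\simeq16\big[\bar\nu(|\sT|^2-|\bar\sS|^2)+\nu\,\sT\cdot\sS\big],\\
M\bar\nu&\simeq16\big[\nu(|\bar\sT|^2-|\sS|^2)+\bar\nu\,\bar\sT\cdot\bar\sS\big].
\end{split}
\end{align}
Add these and eliminate $\bar\sS=\sT-\sY$ and $\bar\sT=\sS+\sY$. One finds
\begin{equation}
\mathcal L\simeq-24\,\sP\cdot\sY+12c|\sY|^2=-12(\sP+\bar\sP)\cdot\sY .
\end{equation}
By \eqref{dnu}, $dc\wedge v\wedge dv=8|v|^2(\sP+\bar\sP)\cdot\sY\,\vol$. Therefore
\begin{equation}
\mathcal L\,\vol\simeq-\tfrac32(1-c^2)\,dc\wedge\kappa\wedge d\kappa=-d\Big[\tfrac12(3c-c^3)\,\kappa\wedge d\kappa\Big].
\end{equation}
Stokes' theorem and \eqref{kdk} now give, on a positive background,
\begin{equation}\label{classical}
S_{YM}=\frac{4\pi^2\Tr a_0^2}{g_{YM}^2}\sum_p\frac{c(p)}{\epsilon_1^p\epsilon_2^p}
=\frac{4\pi^2\Tr a_0^2}{g_{YM}^2}\sum_p\frac1{|\epsilon_1^p\epsilon_2^p|}.
\end{equation}
On the round unit sphere this is the value $8\pi^2\Tr a_0^2/g_{YM}^2$ of \cite{Pestun}.

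\subsection{Saddle Points for the Matter Multiplet}
Since $\Q q$ is linear in the fermions, $\Q\psi=\Q\bar\psi=0$ implies $\Q^2q=0$. On the locus \eqref{locus}, $\Phi=a_0$ is hermitian and commutes with $\mathbf L$. So \eqref{Q2q} gives
\begin{equation}
0=\|\Q^2q\|^2=\|\mathbf Lq\|^2+\|(a_0+\mu)q\|^2 .
\end{equation}
Hence $q=0$, and then $F_A=0$, unless $\rho\cdot a_0+\mu=0$ for some weight $\rho$ of $R$. These exceptional values of $a_0$ have measure zero, and the determinant found below is regular on them. The hypermultiplets make no classical contribution.

\section{One-loop determinant}\label{oneloop}
From here on the background is positive, and we assume that
\begin{equation}\label{nondeg}
H^1(X,\ad\gamma)=0\qquad\text{for every flat $G$-connection $\gamma$}.
\end{equation}
This holds whenever $\pi_1(X)$ is finite. It implies that there are finitely many flat connections up to gauge equivalence. Applied to the trivial connection it gives $b_1=0$, so $\chi=2+b_2$. Let $G_\gamma$ be the centralizer of the holonomy of $\gamma$, and $\mathfrak g_\gamma$ its Lie algebra. Then $a_0\in\mathfrak g_\gamma$, and by section \ref{saddles} there are no other bosonic zero modes.

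The first rule of localization that we take from \cite{Pestun,HH} is the exactness of the Gaussian approximation. Each $\gamma$ contributes
\begin{equation}\label{rule}
\frac1{\vol G_\gamma}\int_{\mathfrak g_\gamma}da_0\;e^{-S_{YM}}Z_{1-loop},\qquad
Z_{1-loop}=\left(\frac{\det_{\operatorname{Coker}D_{10}}\mathbf H}{\det_{\operatorname{Ker}D_{10}}\mathbf H}\right)^{1/2}.
\end{equation}
Here $\mathbf H$ is the square of the gauge fixed supercharge. The operator $D_{10}$ commutes with $\mathbf H$. For the vector multiplet it maps $(A_m,\phi_2)$ to the gaugino triplet $\Xi_{AB}$ and the ghosts $C,\bar C$, whose covariantly constant modes are removed. The ratio of determinants is read off from the index $\Tr_{\operatorname{Ker}}e^{it\mathbf H}-\Tr_{\operatorname{Coker}}e^{it\mathbf H}$.

\subsection{Index of $D_{10}$}
For simply connected toric manifolds and trivial $\gamma$, the vector multiplet index is given in \cite{MR}. The same method \cite{Atiyah,Pestun} applies here, as we now check.

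The principal symbol of $D_{10}$ at a point involves only $\xi$ and $\bar\xi$. Up to Lorentz and R-symmetry rotations these are determined by $c$. The pointwise computation of \cite{HH,CGGMN,MR} therefore carries over. A scalar Laplacian of index zero splits off. In an adapted frame, the rest is multiplication by the quaternion $c\,k_4+k_l\sigma^l$, where $k$ is the covector. The hypermultiplet symbol has the same form.

Consider the invariant family of symbols
\begin{equation}
c\,k_4+\zeta|v|+k_l\sigma^l,\qquad 0\le\zeta\le1 .
\end{equation}
It is smooth at the zeros of $v$, because near them it is the original symbol evaluated on $k+\zeta v/c$. On covectors orthogonal to $v$ its norm squared is $\zeta^2|v|^2+|k|^2$. So it is a homotopy of transversally elliptic symbols. At $\zeta=1$ it is invertible on all such covectors except the zero covector at the zeros of $v$.

By homotopy invariance and excision \cite{Atiyah}, the index is a sum of local terms, one for each zero. Near a zero the flat bundle is trivial, and the flow of $v$, lifted by parallel transport, acts trivially on the central fiber. Each local term thus depends only on $c(p)$, $\epsilon_1^p$, $\epsilon_2^p$ and $a_0$. By positivity these data are those of a pole of an ellipsoid, the north pole if $c(p)=1$ and the south pole if $c(p)=-1$. Taking the local terms from \cite{HH} gives
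\begin{align}
\operatorname{ind}D_{10}^{vec}&=2\ch_{\mathfrak g_\gamma}-\ch_{\mathfrak g}\sum_p\sum_{m,n\ge0}\big(1+q_{1p}q_{2p}\big)\,q_{1p}^mq_{2p}^n,\label{indvec}\\
\operatorname{ind}D_{10}^{hyp}&=\ch_{R\oplus\bar R}\sum_p\sum_{m,n\ge0}q_{1p}^{m+\frac12}q_{2p}^{n+\frac12}.\label{indhyp}
\end{align}
Here $q_{jp}=\exp\big(it\,c(p)|\epsilon_j^p|\big)$, and $\ch$ is the character of $e^{-ta_0}$, with $a_0$ shifted by the mass in \eqref{indhyp}. The first term of \eqref{indvec} accounts for the removed modes of $C$ and $\bar C$.

\subsection{Vector multiplet contribution}
We first count the modes with $\mathbf H=0$. The two weights at each zero have the same sign, so each zero contributes exactly one $t$-independent monomial to the sum in \eqref{indvec}. Take $a_0$ generic in $\mathfrak g_\gamma$, and let $\mathfrak z$ be its centralizer in $\mathfrak g$. There are no bosonic zero modes, so the number of fermionic ones is
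\begin{equation}\label{zeromodes}
\chi\dim\mathfrak z-2\rk G_\gamma\;\ge\;b_2\rk G+2(\rk G-\rk G_\gamma).
\end{equation}
If this number is positive, the determinant in \eqref{rule} vanishes. The same mechanism removes the Coulomb branch integral of Donaldson theory for $b_2^+>1$ \cite{MW}. A non-zero contribution therefore requires
\begin{equation}\label{survive}
b_2(X)=0,\qquad \rk G_\gamma=\rk G .
\end{equation}

Assume \eqref{survive}. Then $G_\gamma$ contains a maximal torus $\mathbb T$ of $G$. Since $\mathbb T$ is its own centralizer in $G$, the holonomy of $\gamma$ lies in $\mathbb T$. By section \ref{fixed} there are two zeros, with the same $|\epsilon_1|,|\epsilon_2|$ and opposite $c$. Put $\hat a_0=a_0/\sqrt{|\epsilon_1\epsilon_2|}$ in the Lie algebra $\mathfrak t$ of $\mathbb T$. Then \eqref{indvec} gives
\begin{equation}\label{Zvec}
Z^{vec}_{1-loop}=\frac{\prod_{\alpha\in\Delta_+}\Upsilon_b(i\hat a_0\cdot\alpha)\,\Upsilon_b(-i\hat a_0\cdot\alpha)}{\prod_{\alpha\in\Delta_+(G_\gamma)}(\hat a_0\cdot\alpha)^2},
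\end{equation}
where $\Delta_+$ and $\Delta_+(G_\gamma)$ are the positive roots of $G$ and $G_\gamma$, and
\begin{equation}
\Upsilon_b(x)=\prod_{m,n\ge0}\big(mb+nb^{-1}+x\big)\big(mb+nb^{-1}+b+b^{-1}-x\big)
\end{equation}
is regularized as in \cite{HH}. We have dropped the factor from the Cartan modes. These do not couple to $\gamma$, and their factor is the same as on the ellipsoid.

\subsection{Hypermultiplet contribution}
All the eigenvalues appearing in \eqref{indhyp} have non-zero real part. The hypermultiplet determinant is therefore regular for real $a_0$ and $\mu$, and cannot compensate the zero modes \eqref{zeromodes}. When \eqref{survive} holds, it is
\begin{equation}\label{Zhyp}
Z^{hyp}_{1-loop}=\prod_{\rho\in R}\Upsilon_b\Big(i\hat a_0\cdot\rho+i\hat\mu+\frac{b+b^{-1}}2\Big)^{-1},\qquad \hat\mu=\frac{\mu}{\sqrt{|\epsilon_1\epsilon_2|}} .
\end{equation}

\section{Instanton contribution}\label{instantons}
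By section \ref{saddles}, a finite action saddle point that is smooth on $X^\circ$ is flat there. Any further contribution of this kind is supported at the zeros of $v$. At a zero with $c=1$ the equations \eqref{herm} constrain only $F^+$, and at a zero with $c=-1$ only $F^-$.

The second rule that we take from \cite{Pestun,HH} is that the point-like instantons or anti-instantons at a zero multiply the integrand by the Nekrasov function \cite{Nekrasov}. Its arguments are $|\epsilon_1^p|$, $|\epsilon_2^p|$, $a_0$, $\mu$, and either $\tau=\frac\theta{2\pi}+\frac{4\pi i}{g_{YM}^2}$ or $\bar\tau$. It does not depend on $\gamma$, which is trivial near the zero. At each instanton number it is finite for real $a_0$. The reason is that, for weights of equal sign, the only point of the compactified moduli space fixed by $v$ is the one with all instantons at the origin. So the saddle points that violate \eqref{survive} still contribute zero. The others acquire the factor $|Z_{inst}|^2$ of the ellipsoid.

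It remains to sum over $\gamma$. We include all topological types of $G$-bundles, without discrete theta angles. Let $\mathcal W$ be the Weyl group of $G$, and $\mathcal W_\gamma$ the stabilizer in $\mathcal W$ of $\gamma\in\operatorname{Hom}(H_1(X,\mathbb Z),\mathbb T)$. The Weyl integration formula for the possibly disconnected group $G_\gamma$ reads, on invariant functions,
\begin{equation}
\frac1{\vol G_\gamma}\int_{\mathfrak g_\gamma}da_0=\frac1{|\mathcal W_\gamma|\vol\mathbb T}\int_{\mathfrak t}da_0\prod_{\alpha\in\Delta_+(G_\gamma)}(a_0\cdot\alpha)^2 .
\end{equation}
The Jacobian cancels the denominator of \eqref{Zvec}, so the integrand is the same for all $\gamma$.

Two homomorphisms into $\mathbb T$ are conjugate in $G$ only if they are related by $\mathcal W$, because the maximal tori of $G_\gamma$ are conjugate to one another. The sum over gauge equivalence classes is thus
\begin{equation}
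\sum_{[\gamma]}\frac1{|\mathcal W_\gamma|}=\frac{|\operatorname{Hom}(H_1(X,\mathbb Z),\mathbb T)|}{|\mathcal W|}=\frac{|H_1(X,\mathbb Z)|^{\rk G}}{|\mathcal W|}.
\end{equation}

We now combine this with \eqref{classical}, \eqref{Zvec} and \eqref{Zhyp}. For every positive background satisfying \eqref{nondeg}, and in particular whenever $\pi_1(X)$ is finite,
\begin{equation}\label{main}
Z(X)=\begin{cases}|H_1(X,\mathbb Z)|^{\rk G}\;Z_b&\text{if }b_2(X)=0,\\[2pt]0&\text{if }b_2(X)>0,\end{cases}
\end{equation}
where
\begin{equation}
Z_b=\frac1{|\mathcal W|}\int_{\mathfrak t}d\hat a_0\;e^{-\frac{8\pi^2}{g_{YM}^2}\Tr\hat a_0^2}\,|Z_{inst}|^2\,
\frac{\prod_{\alpha\in\Delta_+}\Upsilon_b(i\hat a_0\cdot\alpha)\Upsilon_b(-i\hat a_0\cdot\alpha)}{\prod_{\rho\in R}\Upsilon_b\big(i\hat a_0\cdot\rho+i\hat\mu+\frac{b+b^{-1}}2\big)}
\end{equation}
is the ellipsoid partition function of \cite{HH}, in the same regularization and normalization.

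For the spheres of \cite{CGGMN} this gives $Z_{b=1}$, with no restriction on the size of the squashing. For the knotted circle actions of section \ref{examples} it gives $Z_b$ with $b^2=k/l$, whatever the knot. For $X_Y$ with $Y$ a lens space of order $n$ it gives $n^{\rk G}Z_{b=1}$. For $Y$ the Poincar\'e sphere it gives $Z_{b=1}$, since the non-trivial flat connections carry fermionic zero modes. For the positive backgrounds on $S^2\times S^2$, and for the pure gauge theory on the positive backgrounds on $\mathbb{CP}^2$, it gives zero.

\section{Conclusions}\label{conclusions}
On any positive background, the finite action saddle points of the $N=2$ vector multiplet are flat connections with a covariantly constant Coulomb parameter. This establishes the locus assumed in \cite{HH,CGGMN} for all values of the squashing and of the supergravity fields. With the standard rules of localization it leads to \eqref{main}. The partition function depends on the background only through $\epsilon_1,\epsilon_2$, the order of $H_1(X,\mathbb Z)$, and whether $b_2(X)$ vanishes.

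The saddle point theorem holds for any fundamental group, but we evaluated the path integral only for non-degenerate flat connections. We also restricted to real backgrounds and to the contour \eqref{contour}. For backgrounds that are not positive, such as those of equivariant Donaldson--Witten theory, the locus can be larger, as \eqref{ode} shows, and we have not determined it. The inequality \eqref{stokes} remains valid there. For smooth solutions it gives
\begin{equation}
\sum_p\frac{c(p)\,|\phi_2(p)|}{\epsilon_1^p\epsilon_2^p}\le0 ,
\end{equation}
which restricts the equivariant fluxes that can appear in the conjecture of \cite{FQWZ}. It would be interesting to know whether inequalities of this type characterize them.

\end{document}
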